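\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mcO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Swan exponents of squares over dyadic fields]{On the exact values of Swan exponents of symmetric and exterior squares over dyadic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

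\begin{document}

\begin{abstract}
Let $F$ be a non-Archimedean local field of residue characteristic $2$ and $\rho$ a complex Galois representation over $F$.
We show that the difference $\Sw(\Sym^{2}\rho)-\Sw(\wedge^{2}\rho)$ lies between $\Sw(\rho)-2v_{F}(2)\dim(\rho)$ and $\Sw(\rho)$.
For irreducible wildly ramified $\rho$, we shrink this interval on both sides by a term measuring the failure of self-duality, and we prove that the difference is an endpoint of the smaller interval whenever the Artin exponent is odd.
This gives closed formulas for self-dual Carayol representations of even dimension.
Finally, for representations which are irreducible on wild inertia, we determine all values that the difference takes over unramified extensions of $F$, in each dimension and for each Swan exponent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field of residue characteristic $p$, with absolute Galois group $\Gamma_{F}$.
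By a \textit{Galois representation} over $F$ we mean a continuous finite-dimensional complex representation $\rho$ of $\Gamma_{F}$.
The problem considered in this paper is to compute the Swan exponents of $\Sym^{2}\rho$ and $\wedge^{2}\rho$.

Let us begin with the earlier results.
The sum of these two exponents is $\Sw(\rho\otimes\rho)$, which is given by the conductor formula of Bushnell--Henniart--Kutzko \cite{BHK98}.
So the question is about their difference.
For odd $p$, Anandavardhanan--Mondal \cite{AM16} showed that the difference is $\Sw(\rho)$.
This fails for $p=2$, where Henniart--Oi obtained the following estimate.

\begin{thm}[{\cite[Theorem 1.7]{HO24}}]\label{thm:HO}
If $p=2$, every Galois representation $\rho$ satisfies
\[
0\leq\Sw(\Sym^{2}\rho)-\Sw(\wedge^{2}\rho)\leq2\Sw(\rho).
\]
\end{thm}

They conjectured that $2\Sw(\rho)$ can be replaced by $\Sw(\rho)$ (\cite[Conjecture 1.8]{HO24}).
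They checked this in some cases, including dimension $2$ and representations induced from a character along a cyclic extension.

We now state our results.
From here on, $p=2$.
We put
\[
\delta(\rho):=\Sw(\rho)-\Sw(\Sym^{2}\rho)+\Sw(\wedge^{2}\rho),
\qquad
N=N(\rho):=v_{F}(2)\cdot\dim(\rho),
\]
so that $N=\infty$ when $F$ has characteristic $2$.
For $u>0$, let $\ell_{\rho}(u)$ be the length of the restriction of $\rho$ to the upper ramification subgroup $\Gamma_{F}^{u}$.
For irreducible $\rho$, we measure the failure of self-duality by
\[
\lambda(\rho):=\int_{0}^{\Delta(\rho)}\ell_{\rho}(u)\,du,
\qquad
\Delta(\rho):=\inf\{u>0\mid\text{$\rho|_{\Gamma_{F}^{u}}$ is self-dual}\}.
\]

\begin{thm}[Theorem \ref{thm:main}]\label{thm:main-intro}
Let $\rho$ be irreducible and not tame, and put $\mu:=\min\{\lambda(\rho),N\}$.
Then
\[
\mu\leq\delta(\rho)\leq2N-\mu.
\]
If the Artin exponent $\Art(\rho)$ is odd or $\lambda(\rho)\geq N$, then $\delta(\rho)$ equals $\mu$ or $2N-\mu$.
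The converse holds when $\rho$ is irreducible on the inertia subgroup.
\end{thm}

Dropping $\mu$ gives the following.
Its right inequality is the conjecture of Henniart--Oi.
Its left inequality shows that, in characteristic $0$, the formula for odd $p$ remains true up to an error bounded independently of $\Sw(\rho)$.

\begin{cor}[Corollary \ref{cor:bounds}]
Every Galois representation $\rho$ satisfies
\[
\Sw(\rho)-2v_{F}(2)\dim(\rho)
\leq\Sw(\Sym^{2}\rho)-\Sw(\wedge^{2}\rho)
\leq\Sw(\rho).
\]
Suppose that $\rho$ is irreducible on inertia and not tame.
Then equality holds on the right (resp.\ left) if and only if $\Art(\rho)$ is odd and $\rho$ is symplectic (resp.\ orthogonal) on wild inertia.
\end{cor}

For Carayol representations, $\mu$ can be read off from $\Sw(\rho\otimes\rho)$, and we get exact values.
The analogous self-dual formulas were known for odd $p$, and for $p=2$ in odd dimension (\cite[Corollaries 1.4 and 1.6]{HO24}).

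\begin{thm}[Theorem \ref{thm:Carayol}]\label{thm:Carayol-intro}
Let $\rho$ be irreducible of even dimension $n$, with Swan exponent $m$ prime to $n$.
\begin{enumerate}
\item
If $m<2N$ (for example, if $F$ has characteristic $2$), then $\Sw(\Sym^{2}\rho)=\frac{n}{2}m$, whether or not $\rho$ is self-dual.
\item
If $\rho$ is symplectic, then $\Sw(\Sym^{2}\rho)=\frac{n}{2}m$ and $\Sw(\wedge^{2}\rho)=(\frac{n}{2}-1)m$.
\item
If $\rho$ is orthogonal, then $F$ has characteristic $0$, $\Sw(\Sym^{2}\rho)=\frac{n}{2}m-N$, and $\Sw(\wedge^{2}\rho)=(\frac{n}{2}-1)m+N$.
\end{enumerate}
\end{thm}

In (2) and (3), $\rho$ is an $L$-parameter of a special orthogonal group.
The theorem gives its adjoint Swan exponent, which enters the formal degree conjecture \cite{HII08}.

Our last result says exactly what $\dim(\rho)$, $\Sw(\rho)$, and $v_{F}(2)$ imply about $\delta(\rho)$ when $\rho$ is \textit{totally wild}, i.e., irreducible on wild inertia.
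The dimension of such a representation is a power of $2$.

\begin{thm}[Theorem \ref{thm:values}]\label{thm:values-intro}
Let $n\geq2$ be a power of $2$, let $N=v_{F}(2)n$, and let $m\geq1$ and $\delta$ be integers.
There is an $n$-dimensional totally wild representation $\rho$ over some finite unramified extension of $F$ with $\Sw(\rho)=m$ and $\delta(\rho)=\delta$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $m$ is odd, $m<2N$, and $0\leq\delta<m/2$;
\item[(b)] $m$ is odd, $m>2N$, and $0\leq\delta\leq2N$;
\item[(c)] $m$ is even and $0<\delta<\min\{m,2N\}$.
\end{enumerate}
\end{thm}

Let us comment on the proofs.
After a tame base change, we write $\rho$ as an induced representation at the first break of $\rho\otimes\rho^{\vee}$, following Bushnell--Henniart (\cite[8.3]{BH17}, \cite[Section 3]{BH19}).
Iterating this expresses $\delta(\rho)$ as the integral of a Frobenius--Schur indicator (Proposition \ref{prop:formula}).
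The bounds then follow from properties of characters which are used in \cite[Section 3]{HO24}.
The equality for odd Artin exponent comes from comparing the distance of the inducing representation to its dual with the distance to its Galois conjugate.
When $\Art(\rho)$ is even and $\lambda(\rho)<N$, the integral formula is still valid, but we do not obtain a closed expression for it.

\medbreak
\noindent{\bfseries Notation.}\quad
We write $\mcO_{F}$, $\mfp_{F}$, $k_{F}$, and $v_{F}$ for the valuation ring, its maximal ideal, the residue field, and the normalized valuation of $F$.
We put $U_{F}^{i}:=1+\mfp_{F}^{i}$ and $e_{F}:=v_{F}(2)$, and $P_{F}$ denotes the wild inertia subgroup.
Characters of $\Gamma_{F}$ are identified with characters of $F^{\times}$ of finite order.
For a field automorphism $\gamma$, we put $\chi^{\gamma\pm1}:=\chi^{\gamma}\chi^{\pm1}$.
The facts on characters that we need are collected in the appendix.

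\section{Main results}

\subsection{Swan exponents and Frobenius--Schur indicators}

We refer to \cite[Chapters IV and VI]{Ser79} for ramification groups and conductors.
For a Galois representation $\rho$ on $V$, the group $\rho(\Gamma_{F}^{u})$ is a left-continuous step function of $u>0$, and
\[
\Sw(\rho)=\int_{0}^{\infty}\dim(V/V^{\Gamma_{F}^{u}})\,du
\]
is an integer.
If $\rho$ is irreducible, then $\Sw(\rho)=\dim(\rho)\slope(\rho)$, where $\slope(\rho)$ is the infimum of those $u$ for which $\Gamma_{F}^{u}$ acts trivially.

Let
\[
\nu_{\rho}(u):=\dim(\Sym^{2}V)^{\Gamma_{F}^{u}}-\dim(\wedge^{2}V)^{\Gamma_{F}^{u}}
\]
be the Frobenius--Schur indicator of $\rho|_{\Gamma_{F}^{u}}$.
Since $\dim\Sym^{2}V-\dim\wedge^{2}V=\dim V$, we have
\begin{equation}\label{eq:delta}
\delta(\rho)=\int_{0}^{\infty}\bigl(\nu_{\rho}(u)-\dim V^{\Gamma_{F}^{u}}\bigr)\,du.
\end{equation}
In particular, $\delta$ is additive in $\rho$, and it vanishes on tame representations.

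\subsubsection{Swan exponents of pairs}

Let $\sigma$ and $\sigma'$ be irreducible of the same dimension.
By Clifford theory, their restrictions to $\Gamma_{F}^{u}$ are isomorphic or disjoint.
Hence there is a number $\Delta(\sigma,\sigma')\geq0$ such that they are disjoint for $0<u\leq\Delta(\sigma,\sigma')$ and isomorphic for larger $u$.
This is the distance of Heiermann \cite{Hei96}; it satisfies the ultrametric inequality.
We have
\begin{equation}\label{eq:D}
D(\sigma,\sigma'):=\Sw(\sigma^{\vee}\otimes\sigma')-\Sw(\sigma^{\vee}\otimes\sigma)
=\int_{0}^{\Delta(\sigma,\sigma')}\dim\End_{\Gamma_{F}^{u}}(\sigma)\,du.
\end{equation}
For fixed $\sigma$, this is a strictly increasing function of $\Delta(\sigma,\sigma')$.
Note that $\Delta(\sigma)=\Delta(\sigma,\sigma^{\vee})$.
We put
\[
t(\sigma):=D(\sigma,\sigma^{\vee})=\Sw(\sigma\otimes\sigma)-\Sw(\sigma^{\vee}\otimes\sigma),
\]
so that $t(\sigma)\geq\lambda(\sigma)$.

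We use the following case of the conductor formula \cite[6.5, Theorem]{BHK98}.
If $\sigma$ is irreducible of dimension $n$ and its Swan exponent $m>0$ is prime to $n$, then $\Sw(\sigma^{\vee}\otimes\sigma)=(n-1)m$.
Equivalently,
\begin{equation}\label{eq:BHK}
\int_{0}^{\slope(\sigma)}\dim\End_{\Gamma_{F}^{u}}(\sigma)\,du=m.
\end{equation}

\subsubsection{Tame base change}

Let $\rho$ be irreducible and not tame.
We write $G$ for the Galois group of the extension cut out by $\rho$, with ramification subgroups $G_{i}$ and $G^{u}=\rho(\Gamma_{F}^{u})$.
Let $T$ be the fixed field of $G_{1}$.
Its ramification index $e_{0}$ over $F$ is odd, and $\Gamma_{F}^{u}=\Gamma_{T}^{e_{0}u}$ for $u>0$.
Write
\[
\rho|_{\Gamma_{T}}=\tau_{1}\oplus\cdots\oplus\tau_{k},
\]
where the $\tau_{i}$ are irreducible and conjugate to $\tau:=\tau_{1}$.
With $f:=k/e_{0}$, we have
\begin{equation}\label{eq:tame}
\Sw(\rho)=f\Sw(\tau),\qquad\delta(\rho)=f\delta(\tau),\qquad N(\rho)=fN(\tau).
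\end{equation}
As $\Art(\rho)=\Sw(\rho)+\dim(\rho)$, we also have $\Art(\rho)\equiv k\Art(\tau)\pmod{2}$.
Thus $k$ is odd if $\Sw(\rho)$ or $\Art(\rho)$ is odd.
It is also odd if $\rho$ is irreducible on inertia, because it then divides $[G_{0}:G_{1}]$.

\begin{lem}\label{lem:tame}
We have $\lambda(\rho)\leq f\lambda(\tau)$.
If $k$ is odd, then $e_{0}\Delta(\rho)=\Delta(\tau)$ and $\lambda(\rho)=f\lambda(\tau)$, and $\rho|_{P_{F}}$ is symplectic (resp.\ orthogonal) if and only if $\tau$ is.
\end{lem}

\begin{proof}
We have $\ell_{\rho}(u)=k\ell_{\tau}(e_{0}u)$, and $\rho$ is self-dual on $\Gamma_{F}^{u}$ whenever $\tau$ is.
This gives the inequality.

Suppose that $k$ is odd and that $\rho$ is self-dual on $\Gamma_{F}^{u}$.
The restrictions of the $\tau_{i}$ and the $\tau_{i}^{\vee}$ to $\Gamma_{F}^{u}$ are pairwise isomorphic or disjoint.
So duality permutes the isomorphism classes of the $\tau_{i}|_{\Gamma_{F}^{u}}$.
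The number of these classes divides $k$, hence one of them is self-dual.
By conjugacy, all of them are, and the two equalities follow.
The last assertion holds since each $\tau_{i}$ has odd multiplicity in $\rho|_{P_{F}}$.
\end{proof}

\subsubsection{Wild induction}

Let $L/F$ be a totally ramified Galois extension of $2$-power degree $q$ with a single ramification jump $s$.
Its Herbrand function is $\psi_{L/F}(u)=u$ for $u\leq s$ and $\psi_{L/F}(u)=s+q(u-s)$ for $u\geq s$.
For $\rho=\Ind_{L/F}\sigma$, the Mackey formula gives
\begin{equation}\label{eq:Mackey}
\rho|_{\Gamma_{F}^{u}}\cong
\begin{cases}
\Ind_{\Gamma_{L}^{u}}^{\Gamma_{F}^{u}}(\sigma|_{\Gamma_{L}^{u}})&\text{if $0<u\leq s$,}\\[2pt]
\bigoplus_{g\in\Gal(L/F)}\sigma^{g}|_{\Gamma_{F}^{u}}&\text{if $u>s$,}
\end{cases}
\end{equation}
where $\Gamma_{F}^{u}=\Gamma_{L}^{\psi_{L/F}(u)}$ in the second case.
It follows that
\begin{equation}\label{eq:ind}
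\Sw(\rho)=\Sw(\sigma)+(q-1)s\dim(\sigma).
\end{equation}

\begin{lem}\label{lem:ind}
If $\sigma^{g}$ and $\sigma^{\vee}$ are disjoint on $\Gamma_{L}^{s}$ for every $g\neq1$ in $\Gal(L/F)$, then $\delta(\rho)=\delta(\sigma)$.
\end{lem}

\begin{proof}
We compare the integrals \eqref{eq:delta}.
Their parts over $u>s$ agree by \eqref{eq:Mackey} and a change of variable.
Let $u\leq s$.
The spaces of fixed vectors have the same dimension by Frobenius reciprocity.
The space of $\rho$ is the direct sum of $q$ translates of the space $W$ of $\sigma$.
By hypothesis, distinct translates are orthogonal for every $\Gamma_{F}^{u}$-invariant bilinear form.
So restriction to $W$ identifies such forms with the $\Gamma_{L}^{u}$-invariant forms on $W$, and it respects symmetric and alternating forms.
Hence $\nu_{\rho}(u)=\nu_{\sigma}(u)$.
\end{proof}

The next identity is taken from \cite[Section 3]{BH19}.

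\begin{lem}\label{lem:conj}
Suppose that $\Gal(L/F)=\{1,\gamma\}$ and that $\rho=\Ind_{L/F}\sigma$ is irreducible, with $2$-power dimension and odd Swan exponent.
Then $D(\sigma,\sigma^{\gamma})=\Sw(\sigma)-s\dim(\sigma)$.
\end{lem}

\begin{proof}
Put $n_{1}:=\dim(\sigma)$ and $m_{1}:=\Sw(\sigma)$.
These are coprime, as $m_{1}+n_{1}s$ is odd.
The representation $\rho^{\vee}\otimes\rho$ is induced from $\sigma^{\vee}\otimes(\sigma\oplus\sigma^{\gamma})$.
By \eqref{eq:ind} and the conductor formula for $\rho$ and $\sigma$, we get
\[
(2n_{1}-1)(m_{1}+n_{1}s)=2(n_{1}-1)m_{1}+D(\sigma,\sigma^{\gamma})+2n_{1}^{2}s.\qedhere
\]
\end{proof}

\subsection{An integral formula: the case where $G=G_{1}$}\label{subsec:tower}

In Sections \ref{subsec:tower}--\ref{subsec:odd}, $\rho$ is a non-trivial irreducible representation on $V$ with $G=G_{1}$.
We put $n=2^{r}:=\dim(\rho)$, $m:=\Sw(\rho)$, $\lambda:=\lambda(\rho)$, and $\mu:=\min\{\lambda,N\}$.

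Suppose that $r\geq1$.
Let $s>0$ be the largest number such that $\rho|_{G^{s}}$ is irreducible, and put $G^{s+}:=\bigcup_{u>s}G^{u}$.
Then $A:=\End_{G^{s+}}(V)$ has dimension greater than $1$.
We need the following form of the construction in \cite[8.3]{BH17}.

\begin{lem}\label{lem:step}
The space $A$ is a direct sum of $G$-stable lines on which $G^{s}$ acts by distinct characters.
Let $\C B$ be any of these lines other than the line of scalars.
Then $\rho=\Ind_{K_{1}/F}\rho_{1}$, where $K_{1}/F$ is quadratic with jump $s$ and $\rho_{1}$ is realized on an eigenspace of $B$.
The representation $\rho_{1}$ and its conjugate are irreducible and non-isomorphic on $\Gamma_{K_{1}}^{s}$.
\end{lem}

\begin{proof}
The group $G^{s}/G^{s+}$ has exponent $2$ and is central in $G/G^{s+}$ (\cite[Chapter IV, Section 2]{Ser79}).
Hence $A$ is the sum of its eigenspaces under $G^{s}$, and they are $G$-stable.
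They are lines spanned by invertible operators, by Schur's lemma for $\rho|_{G^{s}}$.

Let $\omega$ be the character of $G$ on $\C B$.
As $B^{2}$ commutes with $G^{s}$, it is a scalar, which we normalize to be $1$.
Thus $\omega$ is quadratic, and $\Sw(\omega)=s$.
The elements outside the kernel of $\omega$ interchange the two eigenspaces of $B$, so $\rho$ is induced from this kernel.
The last assertion follows from \eqref{eq:Mackey} and the irreducibility of $\rho|_{G^{s}}$.
\end{proof}

The condition $G=G_{1}$ is inherited by $\rho_{1}$.
So we can iterate, and we get quadratic extensions
\[
F=K_{0}\subset K_{1}\subset\cdots\subset K_{r}=K
\]
with jumps $s_{1}\leq\cdots\leq s_{r}$, together with representations $\rho_{j}$ over $K_{j}$ such that $\rho_{0}=\rho$ and $\rho_{j-1}=\Ind_{K_{j}/K_{j-1}}\rho_{j}$.
We allow $r=0$ again, and put $s_{0}:=0$ and $s_{r+1}:=\infty$.
Note that $e_{K}=N$.
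For the character $\chi:=\rho_{r}$, we put
\[
a:=\Sw(\chi),\qquad b:=\Sw(\chi^{2}),\qquad h:=\max\{b,s_{r}\}.
\]
By \eqref{eq:ind},
\begin{equation}\label{eq:m}
m=a+\sum_{j=1}^{r}2^{r-j}s_{j}.
\end{equation}

\begin{lem}\label{lem:relations}
Suppose that $r\geq1$.
\begin{enumerate}
\item We have $s_{j}\leq2^{j-r}N$, and $s_{r}$ is odd unless $s_{r}=N$.
\item We have $a\geq2s_{r}$, and equality forces $s_{r}$ to be odd.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:square} (3).
Let $\gamma$ generate $\Gal(K/K_{r-1})$.
By Lemma \ref{lem:step}, $\Sw(\chi^{\gamma-1})\geq s_{r}$.
So (2) follows from Lemma \ref{lem:quad} (1).
\end{proof}

Let $\psi:=\psi_{K/F}$.
For $x=\psi(u)>0$, let $\epsilon(x)\in\{0,\pm1\}$ be the common Frobenius--Schur indicator of the irreducible constituents of $\rho|_{\Gamma_{F}^{u}}$.

\begin{prop}\label{prop:formula}
We have
\[
\psi(u)=\int_{0}^{u}\ell_{\rho}(v)\,dv,\qquad
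a=\psi(\slope(\rho)),\qquad
\lambda=\psi(\Delta(\rho))\leq h,
\]
and
\[
\delta(\rho)=\int_{0}^{a}\epsilon(x)\,dx=a-h+\int_{\min\{\lambda,s_{r}\}}^{s_{r}}\epsilon(x)\,dx.
\]
In particular, $s_{1},\ldots,s_{r}$ and $a$ do not depend on the choice of the tower.
\end{prop}

\begin{proof}
Suppose that $s_{j}<x=\psi(u)\leq s_{j+1}$.
As the jumps are non-decreasing, \eqref{eq:Mackey} shows that $\Gamma_{F}^{u}=\Gamma_{K_{j}}^{x}$, and that $\rho$ restricts on this group to a sum of $2^{j}$ conjugates of $\rho_{j}|_{\Gamma_{K_{j}}^{x}}$.
The latter is irreducible.
Hence $\ell_{\rho}(u)=2^{j}$, which is the left derivative of $\psi$ at $u$.
The constituents are trivial exactly when $x>a$.
Thus the integrand of \eqref{eq:delta} is $\epsilon(\psi(u))\ell_{\rho}(u)$ for $\psi(u)\leq a$, and is $0$ otherwise.
This gives $\delta(\rho)=\int_{0}^{a}\epsilon(x)\,dx$.

For $x>s_{r}$, the number $\epsilon(x)$ is the indicator of $\chi|_{\Gamma_{K}^{x}}$.
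So it is $0$ on $(s_{r},h]$ and $1$ for $x>h$.
Finally, $\epsilon(\psi(u))\neq0$ implies that $\rho|_{\Gamma_{F}^{u}}$ is self-dual.
Hence $\epsilon$ vanishes on $(0,\lambda]$, and $\lambda\leq h$.
\end{proof}

\subsection{The bounds: the case where $G=G_{1}$}

\begin{prop}\label{prop:bounds}
We have $\mu\leq\delta(\rho)\leq2N-\mu$.
If $\lambda<N$ and one of these is an equality, then $\Art(\rho)$ is odd.
If $\delta(\rho)=0$ (resp.\ $\delta(\rho)=2N$), then $\rho$ is symplectic (resp.\ orthogonal).
\end{prop}

\begin{proof}
By \eqref{eq:m}, $\Art(\rho)$ has the parity of $a+1$ if $r=0$ and of $a+s_{r}$ if $r\geq1$.

We first suppose that $a\leq2N$.
Lemmas \ref{lem:square} and \ref{lem:relations} give $\lambda\leq h\leq a/2\leq N$.
By Proposition \ref{prop:formula},
\begin{equation}\label{eq:small}
\lambda\leq(a-h)-(h-\lambda)\leq\delta(\rho)\leq a-\lambda\leq2N-\lambda.
\end{equation}
If $\delta(\rho)$ equals one of the outer terms, then $a=2h$ or $a=2N$, so $a$ is even.
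Moreover, $s_{r}$ is odd when $r\geq1$, because $s_{r}=N$ would give $a>2N$ by Lemma \ref{lem:relations}.
Thus $\Art(\rho)$ is odd.

We next suppose that $a>2N$.
Then $h=b=a-N>N\geq s_{r}$, so
\begin{equation}\label{eq:large}
\delta(\rho)=N+\int_{\min\{\lambda,s_{r}\}}^{s_{r}}\epsilon(x)\,dx.
\end{equation}
Hence $|\delta(\rho)-N|\leq N-\mu$.
Assume that equality holds and $\lambda<N$.
Then $s_{r}=N$ and $\epsilon(N)\neq0$.
As $s_{r-1}<N$, the representation $\rho_{r-1}$ is self-dual on $\Gamma_{K_{r-1}}^{N}$.
So $\chi^{-1}$ agrees on $\Gamma_{K}^{N}$ with $\chi$ or $\chi^{\gamma}$, where $\gamma$ generates $\Gal(K/K_{r-1})$.
Since $b>N$, it agrees with $\chi^{\gamma}$, i.e., $\Sw(\chi^{\gamma+1})<N$.
Therefore $\chi^{\gamma-1}=\chi^{\gamma+1}\chi^{-2}$ has Swan exponent $b=a-s_{r}$.
This number is odd by Lemma \ref{lem:quad} (1), and so is $\Art(\rho)$.

In either case, $\delta(\rho)=0$ (resp.\ $2N$) forces $\epsilon(x)=-1$ (resp.\ $1$) for small $x>0$.
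For such $x$, $\epsilon(x)$ is the indicator of $\rho$ itself.
\end{proof}

\subsection{Odd Artin exponent: the case where $G=G_{1}$}\label{subsec:odd}

\begin{prop}\label{prop:odd}
Suppose that $\Art(\rho)$ is odd.
Then $\delta(\rho)\in\{\mu,2N-\mu\}$.
Moreover, $t(\rho)=\lambda$ if $\lambda\leq N$.
\end{prop}

\begin{proof}
We use induction on $r$.
If $r=0$, then $a$ is even, $t(\rho)=\lambda=b$, and $\delta(\rho)=a-b$.
By Lemma \ref{lem:square}, $a-b$ equals $b$, $2N-b$, or $N$ according as $a<2N$, $a=2N$, or $a>2N$, and $b>N$ exactly in the last case.

Let $r\geq1$ and $s:=s_{1}$.
Since $\rho|_{\Gamma_{F}^{u}}$ is irreducible for $u\leq s$, we have:
\begin{equation}\label{eq:constant}
\text{if $\lambda\leq s$, then $t(\rho)=\lambda$, and $\epsilon$ is constant and non-zero on $(\lambda,s]$.}
\end{equation}
We distinguish three cases.

\smallskip
\noindent(1) \textit{The case where $r=1$ and $s=N$.}
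Here $a>2N$, and the assertions follow from \eqref{eq:large} and \eqref{eq:constant}.

\smallskip
\noindent(2) \textit{The case where $a=2s$.}
By Lemma \ref{lem:relations}, all $s_{j}$ equal $s$, which is odd and less than $N$.
Hence $\lambda\leq h=b=s$.
By \eqref{eq:constant}, we get $t(\rho)=\lambda$ and
\[
\delta(\rho)=s+\epsilon(s)(s-\lambda),
\]
where $\epsilon(s)=0$ exactly when $\lambda=s$.
If $\epsilon(s)\neq1$, then $\delta(\rho)=\lambda$.
If $\epsilon(s)=1$, then $\delta(\rho)=2s-\lambda$ lies strictly between $\lambda$ and $2N-\lambda$.
So in this case the proposition is equivalent to the statement that $\rho|_{G^{s}}$ is not orthogonal.

Assume that $G^{s}$ preserves a non-degenerate symmetric form on $V$.
We have $m=(n+1)s$ by \eqref{eq:m}, hence $\Sw(\rho^{\vee}\otimes\rho)=(n^{2}-1)s$.
The interval $(0,s]$ already contributes this much to the Swan exponent.
Thus $G^{s+}$ acts by scalars, and $A=\End(V)$ in Lemma \ref{lem:step}.
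The adjoint involution of the form commutes with the action of $G^{s}$, so it preserves each of the lines of that lemma.
Its fixed space has dimension $n(n+1)/2>1$.
We can therefore choose $B$ to be self-adjoint.
The two eigenspaces of $B$ are then orthogonal to each other, hence non-degenerate.
For a tower starting with this choice, $\rho_{1}$ is orthogonal on $\Gamma_{K_{1}}^{s}$, while $a$ and the $s_{j}$ are unchanged.
If $r=1$, this contradicts $b=a/2=s$.
If $r>1$, then $\rho_{1}$ has odd Artin exponent and again falls under case (2), so it contradicts the induction hypothesis.

\smallskip
\noindent(3) \textit{The remaining case.}
Put $\sigma:=\rho_{1}$, $n_{1}:=n/2$, and $m_{1}:=\Sw(\sigma)=m-n_{1}s$.
Let $\gamma$ generate $\Gal(K_{1}/F)$.
Since case (1) is excluded, $\Art(\sigma)$ is odd.
So the induction hypothesis applies to $\sigma$, and $N(\sigma)=N$.
We claim that
\begin{equation}\label{eq:claim}
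t(\sigma)<m_{1}-n_{1}s.
\end{equation}
If $a\leq2N$, then $\lambda(\sigma)\leq a/2\leq N$.
Using $a>2s$ and $m_{1}\geq a+(n_{1}-1)s$, we get
\[
t(\sigma)=\lambda(\sigma)\leq a/2<a-s\leq m_{1}-n_{1}s.
\]
If $a>2N$, then \eqref{eq:BHK} and Proposition \ref{prop:formula} for $\sigma$ give
\[
m_{1}-t(\sigma)
=\int_{\Delta(\sigma)}^{\slope(\sigma)}\dim\End_{\Gamma_{K_{1}}^{u}}(\sigma)\,du
\geq a-\lambda(\sigma)\geq a-b=N\geq n_{1}s.
\]
When $n_{1}>1$, the first inequality is strict: the last non-trivial ramification subgroup acts by scalars, so near the upper limit the integrand is $n_{1}^{2}>\ell_{\sigma}(u)$.
When $n_{1}=1$, the last inequality is strict, as case (1) is excluded.
This proves \eqref{eq:claim}.

By Lemma \ref{lem:conj} and \eqref{eq:D}, the claim says that $\Delta(\sigma,\sigma^{\vee})<\Delta(\sigma,\sigma^{\gamma})$.
The ultrametric inequality and Lemma \ref{lem:step} now give
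\begin{equation}\label{eq:ultra}
\Delta(\sigma^{\vee},\sigma^{\gamma})=\Delta(\sigma,\sigma^{\gamma})\geq s.
\end{equation}
Hence $\delta(\rho)=\delta(\sigma)$ by Lemma \ref{lem:ind}.

Put $u':=\psi_{K_{1}/F}(u)$.
If $\rho|_{\Gamma_{F}^{u}}$ is self-dual, then $\sigma^{\vee}$ is isomorphic to $\sigma$ or $\sigma^{\gamma}$ on $\Gamma_{K_{1}}^{u'}$.
Both alternatives imply $u'>\Delta(\sigma)$.
Conversely, $u'>\Delta(\sigma)$ implies that $\rho|_{\Gamma_{F}^{u}}$ is self-dual, by \eqref{eq:Mackey}.
Thus $\Delta(\sigma)=\psi_{K_{1}/F}(\Delta(\rho))$, and $\lambda(\sigma)=\lambda$ by Proposition \ref{prop:formula}.
Finally, \eqref{eq:ind} gives
\[
t(\rho)=t(\sigma)+D(\sigma^{\gamma},\sigma^{\vee})-D(\sigma^{\gamma},\sigma),
\]
which equals $t(\sigma)$ by \eqref{eq:ultra}.
So the assertions for $\rho$ follow from those for $\sigma$.
\end{proof}

\begin{cor}\label{cor:small}
If $r\geq1$, then $\delta(\rho)<m$.
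If moreover $m$ is odd and $m<2N$, then $\delta(\rho)=t(\rho)<m/2$.
\end{cor}

\begin{proof}
We have $\delta(\rho)\leq a<m$.
If $m<2N$, then \eqref{eq:small} excludes the value $2N-\lambda$.
For odd $m$, Proposition \ref{prop:odd} therefore gives $\delta(\rho)=t(\rho)=\lambda\leq a/2$.
\end{proof}

\subsection{The general case}

We now drop the assumption that $G=G_{1}$, and use the notation of \eqref{eq:tame}.
The results above apply to $\tau$.

\begin{thm}\label{thm:main}
Let $\rho$ be irreducible and not tame, and put $\mu:=\min\{\lambda(\rho),N\}$.
Then $\mu\leq\delta(\rho)\leq2N-\mu$.
If $\Art(\rho)$ is odd or $\lambda(\rho)\geq N$, then $\delta(\rho)\in\{\mu,2N-\mu\}$.
The converse holds when $\rho$ is irreducible on inertia.
\end{thm}

\begin{proof}
By Lemma \ref{lem:tame}, $\mu\leq f\min\{\lambda(\tau),N(\tau)\}$.
So the bounds follow from \eqref{eq:tame} and Proposition \ref{prop:bounds}.
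They coincide if $\lambda(\rho)\geq N$.
If $\Art(\rho)$ is odd, or if $\rho$ is irreducible on inertia, then $k$ is odd.
In that case $\lambda(\rho)=f\lambda(\tau)$ and $\Art(\rho)\equiv\Art(\tau)\pmod{2}$.
We conclude by Propositions \ref{prop:odd} and \ref{prop:bounds}.
\end{proof}

\begin{cor}\label{cor:bounds}
Every Galois representation $\rho$ satisfies $0\leq\delta(\rho)\leq2N$.
If $\rho$ is irreducible on inertia and not tame, then $\delta(\rho)=0$ (resp.\ $\delta(\rho)=2N$) if and only if $\Art(\rho)$ is odd and $\rho|_{P_{F}}$ is symplectic (resp.\ orthogonal).
\end{cor}

\begin{proof}
The bounds follow by additivity.
Under the additional hypothesis, Theorem \ref{thm:main} shows that $\delta(\rho)\in\{0,2N\}$ if and only if $\Art(\rho)$ is odd and $\lambda(\rho)=0$.
The last condition means that $\rho|_{P_{F}}$ is self-dual.
Proposition \ref{prop:bounds} and Lemma \ref{lem:tame} match the two values with the two types.
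\end{proof}

\begin{rem}
In particular, $\delta(\rho)>0$ if $\rho$ is orthogonal, irreducible on inertia, and not tame.
For $G=G_{1}$, this is the strict inequality expected in \cite[Section 3.4]{HO24}.
Irreducibility on $\Gamma_{F}$ alone would not suffice.
Indeed, let $\sigma$ and $\sigma'$ be irreducible symplectic of dimension $2$, with $\Sw(\sigma)$ odd and $\sigma'$ tame.
Then $\sigma\otimes\sigma'$ is irreducible and orthogonal, and $\delta(\sigma\otimes\sigma')=2\delta(\sigma)=0$.
\end{rem}

\begin{thm}\label{thm:Carayol}
Let $\rho$ be irreducible of even dimension $n$, with Swan exponent $m$ prime to $n$.
Put $t:=t(\rho)=\Sw(\rho\otimes\rho)-(n-1)m$.
If $t\geq N$, then $\delta(\rho)=N$.
If $t<N$, then one of the following holds:
\begin{enumerate}
\item[(i)] $\delta(\rho)=t$, $\Sw(\Sym^{2}\rho)=\frac{n}{2}m$, and $\Sw(\wedge^{2}\rho)=(\frac{n}{2}-1)m+t$;
\item[(ii)] $\delta(\rho)=2N-t$, $\Sw(\Sym^{2}\rho)=\frac{n}{2}m-N+t$, and $\Sw(\wedge^{2}\rho)=(\frac{n}{2}-1)m+N$.
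\end{enumerate}
If $m<2N$, then $t<N$ and \textup{(i)} holds.
If $\rho$ is symplectic (resp.\ orthogonal), then $t=0$ and \textup{(i)} (resp.\ \textup{(ii)}) holds.
\end{thm}

\begin{proof}
As $m$ is odd, $k$ and $\Sw(\tau)$ are odd and $\dim(\tau)$ is even.
Applying \eqref{eq:BHK} to $\rho$ and to the $\tau_{i}$, we get
\[
\int_{0}^{\slope(\rho)}\Bigl(\dim\End_{\Gamma_{F}^{u}}(\rho)-\sum_{i=1}^{k}\dim\End_{\Gamma_{F}^{u}}(\tau_{i})\Bigr)du=m-f\Sw(\tau)=0.
\]
The integrand is non-negative, so it vanishes.
Since $\Delta(\tau)/e_{0}=\Delta(\rho)\leq\slope(\rho)$, we deduce that $t=ft(\tau)$.
By Proposition \ref{prop:odd} and the inequality $t(\tau)\geq\lambda(\tau)$, we get $\min\{t,N\}=\mu$.
The values of $\delta(\rho)$ now follow from Theorem \ref{thm:main} and Corollaries \ref{cor:small} and \ref{cor:bounds}.
The two Swan exponents have sum $(n-1)m+t$ and difference $m-\delta(\rho)$, which determines them.
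\end{proof}

\section{The set of possible values}

Let $n\geq2$ be a power of $2$ and $N=e_{F}n$.
We call a pair of integers $(m,\delta)$ with $m\geq1$ \textit{admissible} if it satisfies (a), (b), or (c) of Theorem \ref{thm:values-intro}.

\begin{thm}\label{thm:values}
The admissible pairs are exactly the pairs $(\Sw(\rho),\delta(\rho))$, where $\rho$ is totally wild of dimension $n$ over a finite unramified extension of $F$.
\end{thm}

Every such pair $(\Sw(\rho),\delta(\rho))$ is admissible, by \eqref{eq:tame} with $k=1$ and Corollaries \ref{cor:small} and \ref{cor:bounds}.
The rest of this section proves the converse.
Unramified base change does not affect our invariants, so we enlarge $k_{F}$ freely.
The letter $\alpha$ denotes a Teichm\"uller representative of an element of $k_{F}$.
A condition is \textit{generic} if the number of choices violating it is bounded independently of $k_{F}$.

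\subsection{Increasing the dimension}

Let $q\geq2$ be a power of $2$, and assume that $F$ contains the $(q-1)$-th roots of unity.
For a uniformizer $\varpi$ of $F$, we take $x$, $y$, and $z$ with
\[
x^{q-1}=\varpi^{-1},\qquad y^{q}-y=x,\qquad z=y^{q-1}.
\]
Put $T:=F(x)$, $L:=F(y)$, and $M_{q}:=F(z)$.
Then $L/F$ is totally ramified of degree $q(q-1)$, and $v_{L}(y)=-1$.
As $z(z-1)^{q-1}=\varpi^{-1}$, the extension $M_{q}/F$ has degree $q$, and $L=M_{q}T$.

The polynomial $(y+Y)^{q}-(y+Y)-x$ is congruent to $Y^{q}-Y$ modulo $2y^{q-1}\mcO_{L}\subset\mfp_{L}$.
By Hensel's lemma, $L/T$ is Galois, and each $g\neq1$ in $\Gal(L/T)$ satisfies
\begin{equation}\label{eq:gy}
g(y)\equiv y+\zeta\pmod{2y^{q-1}\mcO_{L}}
\end{equation}
for some $\zeta$ with $\zeta^{q-1}=1$.
In particular, $1$ is the only jump of $L/T$.

\begin{prop}\label{prop:raise}
Put $\kappa:=3$ if $q=2$ and $\kappa:=1$ otherwise.
Let $\sigma$ be totally wild over $M_{q}$ with $\slope(\sigma)\geq\kappa$.
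After enlarging $k_{F}$, there is a totally wild $\rho$ over $F$ with
\[
\dim(\rho)=q\dim(\sigma),\qquad\Sw(\rho)=\Sw(\sigma)+\dim(\sigma),\qquad\delta(\rho)=\delta(\sigma).
\]
\end{prop}

\begin{proof}
With the notation of Section \ref{subsec:AS}, consider the character $\xi:=\xi_{\alpha z^{\kappa}}$ of $\Gamma_{M_{q}}$.
For fixed $g\neq1$ in $\Gal(L/T)$, we claim that at most $2q$ values of $\alpha$ give the same character $\xi^{g+1}$ of $\Gamma_{L}^{1}$.

Suppose that $q\geq4$, and put $w:=y/\zeta$.
The binomial coefficients $\binom{q-1}{i}$ are odd and $v_{L}(2)\geq q(q-1)$.
So \eqref{eq:gy} gives
\[
z+g(z)\equiv w+w^{2}+\cdots+w^{q-2}\pmod{\mcO_{L}}.
\]
On inertia, we may replace $\alpha w^{2i}$ by $\alpha^{1/2}w^{i}$.
Thus $\xi^{g+1}$ agrees there with the character attached to a sum $\sum_{i}c_{i}w^{i}$ over odd $i<q$, where $c_{i}\in\mcO_{F}$ and
\[
c_{1}=\alpha+\alpha^{1/2}+\cdots+\alpha^{2/q}.
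\]
Such a character determines each $c_{i}$ modulo $\mfp_{F}$, since a non-zero difference has odd negative valuation.
This leaves at most $q/2$ values of $\alpha$.

Suppose that $q=2$, so that $T=F$ and $L=M_{2}$.
We have $\Tr(y^{3})=1+3x$ and $\Nr(y^{3})=-x^{3}$.
Hence $\xi|_{F^{\times}}$ is attached to $\alpha+(3\alpha-(2x)^{2}\alpha^{2})x$, where $2x\in\mcO_{F}$.
At most two values of $\alpha$ give the same restriction to $U_{F}^{1}$.
So at most four give the same restriction of $\xi^{g+1}=\xi\circ\Nr$ to $U_{L}^{1}$.
This proves the claim.

Put $\sigma':=\sigma\otimes\xi$.
It has the same symmetric and exterior squares as $\sigma$.
Distinct $\alpha$ give distinct restrictions of $\xi$ to $\Gamma_{M_{q}}^{\kappa}$, so $\Sw(\sigma')=\Sw(\sigma)$ for generic $\alpha$.
If $(\sigma')^{g}$ and $\sigma'\oplus(\sigma')^{\vee}$ are not disjoint on $\Gamma_{L}^{1}$, then $\xi^{g+1}$ occurs there in $(\sigma^{g})^{\vee}\otimes(\sigma\oplus\sigma^{\vee})$.
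By the claim, for generic $\alpha$ this happens for no $g\neq1$.

Take $\rho:=\Ind_{M_{q}/F}\sigma'$, so that $\rho|_{\Gamma_{T}}=\Ind_{L/T}(\sigma'|_{\Gamma_{L}})$.
This is totally wild by Mackey's criterion.
The assertions follow from \eqref{eq:ind} and Lemma \ref{lem:ind} for $L/T$, because restriction along $T/F$ or $L/M_{q}$ multiplies $\Sw$ and $\delta$ by $q-1$.
\end{proof}

\subsection{The $2$-dimensional case}

For $\sigma$ of dimension $2$, we write $\sigma^{\vee}\otimes\sigma=1\oplus\Ad\sigma$.
Then $\wedge^{2}\sigma=\det\sigma$ and $\Sym^{2}\sigma=\det\sigma\otimes\Ad\sigma$.

\begin{lem}\label{lem:GL2}
Let $m_{0}>0$ be odd and let $\theta$ be a character with $\Sw(\theta)<m_{0}/2$.
There is a totally wild $\sigma$ of dimension $2$ with $\Sw(\sigma)=m_{0}$ and $\det\sigma=\theta$.
If $m_{0}\geq3$, every $2$-dimensional totally wild representation of Swan exponent $m_{0}$ is irreducible on $\Gamma_{F}^{1}$.
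\end{lem}

\begin{proof}
Put $j:=(m_{0}+1)/2$.
Let $\psi_{F}$ be an additive character trivial on $\mfp_{F}$ but not on $\mcO_{F}$.
Choose $c\in\mfp_{F}^{1-j}$ with $\theta(1+x)=\psi_{F}(cx)$ for $v_{F}(x)\geq j/2$.
Let $\beta\in M_{2}(F)$ have trace $c$ and determinant $\varpi^{-m_{0}}$.
It defines a ramified simple stratum $(\mathfrak{J},m_{0},\beta)$.
The character $1+x\mapsto\psi_{F}(\Tr\beta x)$ of $U_{\mathfrak{J}}^{j}$ agrees with $\theta$ on $F^{\times}\cap U_{\mathfrak{J}}^{j}$, so the two have a common extension to $F[\beta]^{\times}U_{\mathfrak{J}}^{j}$.
Its compact induction to $\GL_{2}(F)$ is irreducible cuspidal, of level $m_{0}/2$ and central character $\theta$ (\cite[Section 15]{BH06}).
Let $\sigma$ be its Langlands parameter (\cite[Section 33]{BH06}).
It has finite image as $\theta$ has finite order.
It is totally wild as $k$ is odd in \eqref{eq:tame}.

For the last assertion, note that $\Ad\sigma$ has Swan exponent $m_{0}$ and no non-zero $P_{F}$-fixed vector.
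Its $\Gamma_{F}^{1}$-fixed part has dimension $0$, $1$, or $3$, and has slopes in $(0,1)$.
Dimension $1$ contradicts the integrality of Swan exponents, and dimension $3$ contradicts $m_{0}\geq3$.
\end{proof}

\begin{prop}\label{prop:dim2}
Every admissible pair occurs when $n=2$.
\end{prop}

\begin{proof}
Here $N=2e_{F}$.
We distinguish five cases.

\smallskip
\noindent(1) \textit{$m$ is odd and $\delta<\min\{m/2,N\}$.}
Take $\rho$ as in Lemma \ref{lem:GL2} with $\Sw(\rho)=m$ and $\Sw(\det\rho)=\delta$.
We have $2\Sw(\det\rho)=t(\rho)+\delta(\rho)$.
As this is less than $2N$, we are in case (i) of Theorem \ref{thm:Carayol}, and $\delta(\rho)=\delta$.

\smallskip
\noindent(2) \textit{$m$ is even and $\delta<\min\{m/2,N\}$.}
Let $m_{0}$ be the odd element of $\{m-\delta,m-\delta+1\}$, so that $3\leq m_{0}<m$.
Let $\eta$ be a character with $\Sw(\eta)=m/2$.
Then
\[
\Sw(\eta^{2})\leq\max\{m/4,(m-N)/2\}<m_{0}/2.
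\]
Take $\sigma$ as in Lemma \ref{lem:GL2} with $\theta=\eta^{-2}$, and put $\rho:=\eta\otimes\sigma$.
Then $\Sw(\rho)=m$ and $\det\rho=1$, so $\delta(\rho)=m-\Sw(\Ad\sigma)=m-m_{0}$.
This settles odd $\delta$.

If $\delta$ is even, then $m/2>2$ and $e_{F}\geq2$.
So squaring maps $U_{F}^{1}/U_{F}^{2}$ bijectively onto $U_{F}^{2}/U_{F}^{3}$.
Hence we can choose a character $\eta'$ with $\Sw(\eta')=2$ and $\Sw(\eta'^{2})=1$ such that $\eta'^{2}\otimes\Ad\sigma$ has no non-zero $\Gamma_{F}^{1}$-fixed vector.
By Lemma \ref{lem:GL2}, $\Ad\sigma$ has none either, so $\Sw(\eta'^{2}\otimes\Ad\sigma)=m_{0}$.
Thus $\eta'\otimes\rho$ has Swan exponent $m$, and $\delta(\eta'\otimes\rho)=m-m_{0}+1=\delta$.

\smallskip
\noindent(3) \textit{$m\leq2N$ and $\delta\geq m/2$.}
Here $m$ is even.
If $m=2$, twist a representation of Swan exponent $1$ from Lemma \ref{lem:GL2} by a character of Swan exponent $1$; the only admissible value is $\delta=1$.
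If $m\geq4$, Lemma \ref{lem:square} gives a character $\chi$ over $M_{2}$ with $\Sw(\chi)=m-1$ and $\Sw(\chi^{2})=m-1-\delta$.
We apply Proposition \ref{prop:raise} to it.

\smallskip
In the last two cases, we take $\rho=\Ind_{K/F}\chi$ for a quadratic extension $K/F$ with jump $s$.
In the notation of Lemma \ref{lem:quad}, we have $\Sw(\rho)=a+s$ and $\delta(\rho)=a-b-c+d$.
The representation $\rho$ is totally wild if $\Sw(\chi^{\gamma-1})>0$.

\smallskip
\noindent(4) \textit{$m\geq3N$ and $\delta\geq N$.}
Choose $s\in\{N-1,N\}$ such that $a:=m-s$ is odd.
Then $a>2N$ and $\delta\leq N+s$.
Choose $\chi^{\circ}$ with $c=N+s-\delta$ and $d=s$, and extend it to $\chi$ of Swan exponent $a$ by Lemma \ref{lem:quad} (2).
Since $b=a-N$, we get $\delta(\rho)=\delta$.
Moreover, $\Sw(\chi^{\gamma+1})=c<b$, so $\Sw(\chi^{\gamma-1})=b>0$.

\smallskip
\noindent(5) \textit{$2N<m<3N$ and $\delta\geq N$.}
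Choose $a\in\{2N-1,2N\}$ such that $s:=m-a$ is odd.
Then $0<s<N$ and $0\leq a-\delta\leq a/2$.
By Lemma \ref{lem:square}, there is $\chi$ of Swan exponent $a$ with $b=a-\delta$.
It remains to arrange that $c=d$ and $\Sw(\chi^{\gamma-1})>0$.
If $a=2N$, then $c=d=N$ and $\Sw(\chi^{\gamma-1})=a-s$ by Lemma \ref{lem:quad}.

If $a=2N-1$, we multiply $\chi$ by $\xi:=\xi_{\alpha\varpi_{K}/4}$, where $\varpi_{K}$ is a uniformizer of $K$.
This preserves $b$, and it preserves $a$ for generic $\alpha$.
The character $\xi^{\circ}$ is attached to $(\alpha\Tr\varpi_{K}+\alpha^{2}\Nr\varpi_{K})/4\in\mfp_{F}^{1-N}$.
So at most two values of $\alpha$ give the same restriction of $\xi^{\circ}$ to $U_{F}^{N-1}$.
As $\xi^{\gamma-1}=\xi^{\circ}\circ\Nr$, a generic $\alpha$ yields $c=d=N-1$ and $\Sw(\chi^{\gamma-1})>0$.
\end{proof}

\subsection{The case where $n\geq4$}

\begin{proof}[End of the proof of Theorem \ref{thm:values}]
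Let $(m,\delta)$ be admissible.
We first apply Proposition \ref{prop:raise} with $q=n$ to characters of Swan exponent $m-1\geq1$.
Since $e_{M_{n}}=N$, Lemma \ref{lem:square} shows that we obtain the admissible pairs of the following types:
\begin{itemize}
\item $m$ is odd, $3\leq m<2N$, and $\delta=(m-1)/2$;
\item $m=2N+1$ and $\delta\geq N$;
\item $m$ is even, $m\leq2N$, and $\delta\geq m/2$.
\end{itemize}
For every other admissible pair with $m>1$, the pair $(m-2,\delta)$ is admissible.
By Proposition \ref{prop:dim2}, it occurs in dimension $2$ over $M_{n/2}$, where $N$ has the same value.
Proposition \ref{prop:raise} with $q=n/2$ then yields $(m,\delta)$, provided that $m\geq4$ if $n\geq8$, and $m\geq8$ if $n=4$.

We are left with $(1,0)$ and $(3,0)$ for every $n$, and, for $n=4$, with
\[
(4,1),\ (5,0),\ (5,1),\ (6,1),\ (6,2),\ (7,0),\ (7,1),\ (7,2).
\]

\smallskip
\noindent(1) \textit{The pairs $(1,0)$, $(3,0)$, and $(4,1)$.}
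Irreducible representations of Swan exponent $1$ exist in every dimension (\cite{BH14}).
In dimension $n$ they are totally wild, and admissibility forces $\delta=0$.
If $F$ has characteristic $2$, it is isomorphic to a totally ramified cubic extension of itself, and restriction gives the pair $(3,0)$.
This representation has slope $3/n<1$.
By Deligne \cite{Del84}, the group $\Gamma_{F}/\Gamma_{F}^{1}$ with its ramification filtration depends only on $k_{F}$, up to isomorphism.
So $(3,0)$ also occurs in characteristic $0$.
For $n=4$, twisting by a quadratic character of Swan exponent $1$ turns $(3,0)$ into $(4,1)$.

\smallskip
\noindent(2) \textit{The pairs with $m\in\{5,7\}$ and $\delta<m-4$.}
Let $K/F$ be quadratic with jump $1$ and Galois group $\{1,\gamma\}$.
Let $\sigma$ be any $2$-dimensional totally wild representation over $K$ with $\Sw(\sigma)=m-2$.
By \eqref{eq:Mackey}, every constituent of $\rho:=\Ind_{K/F}\sigma$ has slope $m/4$.
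As Swan exponents are integers, $\rho$ is irreducible, and hence totally wild.
Lemmas \ref{lem:conj} and \ref{lem:GL2} give
\begin{equation}\label{eq:far}
D(\sigma,\sigma^{\gamma})=m-4\qquad\text{and}\qquad\Delta(\sigma,\sigma^{\gamma})\geq1.
\end{equation}
Now choose $\sigma$ with $\delta(\sigma)=\delta$.
By Theorem \ref{thm:Carayol}, $t(\sigma)=\delta<m-4$.
Hence $\Delta(\sigma^{\vee},\sigma^{\gamma})=\Delta(\sigma,\sigma^{\gamma})\geq1$, and $\delta(\rho)=\delta$ by Lemma \ref{lem:ind}.

\smallskip
\noindent(3) \textit{The pair $(6,1)$.}
With the same $K/F$, Lemma \ref{lem:quad} lets us choose a character $\eta$ of $K^{\times}$ with $\Sw(\eta)=2$ and $\Sw(\eta^{\gamma\pm1})=1$.
Let $\omega'$ be a quadratic character agreeing with $\eta^{\gamma-1}$ on $U_{K}^{1}$, and let $K'/K$ be the corresponding extension.
Then $\omega'\eta^{-2}$ has Swan exponent $1$, so it extends to a character $\chi$ of $K'^{\times}$ with $\Sw(\chi)=2$.
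The representation $\sigma:=\Ind_{K'/K}\chi$ is totally wild, with $\Sw(\sigma)=3$, $\det\sigma=\eta^{-2}$, and $\omega'\otimes\sigma\cong\sigma$.

Thus $\sigma':=\eta\otimes\sigma$ is symplectic, with $\Sw(\sigma')=4$ and $\delta(\sigma')=1$.
On $\Gamma_{K}^{1}$, we have $\sigma'\cong\eta\omega'\otimes\sigma$ and $(\sigma')^{\gamma}\cong\eta\omega'\otimes\sigma^{\gamma}$.
These are disjoint by \eqref{eq:far}.
So $\Ind_{K/F}\sigma'$ is totally wild, and it gives $(6,1)$ by Lemma \ref{lem:ind}.

\smallskip
\noindent(4) \textit{The pairs $(5,1)$ and $(6,2)$.}
Let $L/F$ be biquadratic with single jump $1$.
Let $\chi_{0}$ be a character of $L^{\times}$ which is trivial if $m=5$, and quadratic of Swan exponent $3$ if $m=6$.
Put $\chi:=\chi_{0}\eta$ with $\Sw(\eta)=2$.
Then $\Sw(\chi)=m-3$ and $\Sw(\chi^{2})=1$, so $\delta(\chi)=m-4$.
Let $g\neq1$ in $\Gal(L/F)$.
We apply Lemma \ref{lem:quad}, over the fixed field of $g$, to the ratio of two choices of $\eta$.
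It shows that each of $\chi^{g-1}$ and $\chi^{g+1}$ is tame for at most two values of $\eta|_{U_{L}^{2}}$.
For generic $\eta|_{U_{L}^{2}}$, the representation $\Ind_{L/F}\chi$ is therefore totally wild, and it gives $(m,m-4)$ by Lemma \ref{lem:ind}.
\end{proof}

\appendix
\section{Some basic facts on characters of dyadic fields}

The facts in this appendix are classical.
Most of Lemmas \ref{lem:square} and \ref{lem:quad} can be found in \cite[Section 3.1]{HO24}, and the inequality in Lemma \ref{lem:quad} (1) goes back to Buhler \cite{Buh78}.

\subsection{Squares of characters}

\begin{lem}\label{lem:square}
Let $\chi$ be a character of $K^{\times}$ with $a:=\Sw(\chi)>0$, and put $b:=\Sw(\chi^{2})$.
\begin{enumerate}
\item If $a>2e_{K}$, then $b=a-e_{K}$.
\item If $a\leq2e_{K}$, then $b\leq a/2$, with equality if $a$ is even and $a<2e_{K}$.
\item The positive Swan exponents of quadratic characters are the odd integers less than $2e_{K}$ and, in characteristic $0$, the integer $2e_{K}$.
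For such $a$, every integer $b$ with $0\leq b\leq a/2$ occurs, provided that $|k_{K}|>2$.
\end{enumerate}
\end{lem}

\begin{proof}
Squaring maps $U_{K}^{i}$ into $U_{K}^{j}$, where $j=\min\{2i,i+e_{K}\}$.
The induced map $U_{K}^{i}/U_{K}^{i+1}\to U_{K}^{j}/U_{K}^{j+1}$ is bijective for $i\neq e_{K}$, and has kernel and cokernel of order $2$ for $i=e_{K}$.
This gives (1), (2), and the first part of (3).
To obtain $b<a/2$, multiply a quadratic character of Swan exponent $a$ by a character of Swan exponent $2b$.
The value $b=a/2=e_{K}$ occurs because the map for $i=e_{K}$ is non-zero when $|k_{K}|>2$.
\end{proof}

\subsection{Characters of a quadratic extension}

\begin{lem}\label{lem:quad}
Let $K/F$ be a ramified separable quadratic extension with jump $s$, Galois group $\{1,\gamma\}$, and associated character $\omega$.
For a character $\chi$ of $K^{\times}$, put $\chi^{\circ}:=\chi|_{F^{\times}}$.
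Let $a$, $b$, $c$, and $d$ be the Swan exponents of $\chi$, $\chi^{2}$, $\chi^{\circ}$, and $\omega\chi^{\circ}$.
\begin{enumerate}
\item We have $\Sw(\chi^{\gamma-1})\leq\max\{a-s,0\}$.
For $a>s$, equality holds if and only if $a-s$ is odd.
\item We have $c\leq a/2$, with equality if $a$ is even.
A character of $F^{\times}$ of Swan exponent $c$ extends to a character of $K^{\times}$ of Swan exponent $a$ if $a=2c$, or if $a$ is odd and $a>2c$.
\item We have $\Sw(\chi^{\gamma+1})=c+d-s$, $\det(\Ind_{K/F}\chi)=\omega\chi^{\circ}$, and $\delta(\Ind_{K/F}\chi)=a-b-c+d$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma(\varpi_{K})=\varpi_{K}(1+y)$ for a uniformizer $\varpi_{K}$, so that $v_{K}(y)=s$.
For $x\in\mfp_{K}^{i}$ with $i\geq1$, we have
\[
\gamma(1+x)/(1+x)\equiv1+ixy\pmod{\mfp_{K}^{i+s+1}},
\]
which gives (1).
Part (2) follows from $F^{\times}\cap U_{K}^{i}=U_{F}^{\lceil i/2\rceil}$ and $U_{F}^{i}U_{K}^{2i+1}=U_{K}^{2i}$.
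Part (3) follows from \eqref{eq:ind} and the isomorphisms
\begin{gather*}
\Ind_{K/F}(\chi^{\gamma+1})\cong\chi^{\circ}\oplus\omega\chi^{\circ},\qquad
\wedge^{2}\Ind_{K/F}\chi\cong\omega\chi^{\circ},\\
\Sym^{2}\Ind_{K/F}\chi\cong\Ind_{K/F}(\chi^{2})\oplus\chi^{\circ}
\end{gather*}
(see \cite[Proposition A.1]{HO24} for the last two).
\end{proof}

\subsection{Explicit quadratic characters}\label{subsec:AS}

For $z\in K$ with $4z\in\mfp_{K}$, let $\xi_{z}$ be the character of $\Gamma_{K}$ of order at most $2$ attached to the equation $X^{2}+X=z$.
It is an Artin--Schreier character in characteristic $2$, and the Kummer character of $1+4z$ in characteristic $0$.
Its formation commutes with field extensions and automorphisms.
Artin--Schreier theory and Kummer theory give the following.
\begin{enumerate}
\item We have $\xi_{z}\xi_{z'}=\xi_{z+z'+4zz'}$, and $\xi_{z^{2}+z}=1$ whenever it is defined.
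\item The character $\xi_{z}$ is unramified if $z\in\mcO_{K}$.
If $v_{K}(z)=-j<0$, then $\Sw(\xi_{z})\leq j$, with equality for odd $j$.
\item If $K/F$ is separable quadratic, then $\xi_{z}|_{F^{\times}}=\xi_{\Tr z+4\Nr z}$.
\end{enumerate}
We use two consequences of (1) and (2).
First, for odd $j$ with $0<j<2e_{K}$ and $z\in\mfp_{K}^{-j}$, the restriction of $\xi_{z}$ to $\Gamma_{K}^{j}$ determines $z$ modulo $\mfp_{K}^{1-j}$.
Second, on the group $\{z\in K\mid2z\in\mcO_{K}\}$, the restriction of $\xi_{z}$ to inertia is additive in $z$.
In particular, $\xi_{z^{2}}$ and $\xi_{z}$ agree on inertia when $2z^{2}\in\mcO_{K}$.

\end{document}
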